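\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\setkomafont{section}{\large}

\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{sublemma}[subsubsection]{Lemma}
\newtheorem{subproposition}[subsubsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\A}{\mathcal{A}}
\newcommand{\WA}{W\mathcal{A}}
\newcommand{\Wpre}{W\mathcal{A}^{\mathrm{pre}}}
\newcommand{\Wuds}{W\mathcal{A}^{\mathrm{pre}}_{\mathrm{uds}}}
\newcommand{\Wudq}{W\mathcal{A}^{\mathrm{pre}}_{\mathrm{udq}}}
\newcommand{\Fun}{\operatorname{Fun}(\Lambda,\mathcal{A})}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
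\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title{\Large Exactness of weight filtrations via a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Echter proved a strictness theorem for filtered objects of a quasi-abelian category with a slope function, and deduced that mixed structures form an abelian category. We give a short proof of both results in full generality. It rests on computing the degree of one object in two ways.
\end{abstract}

\section{Introduction}

Deligne showed that mixed Hodge structures form an abelian category on which the weight filtration is exact \cite[Théorèmes 1.2.10, 2.3.5]{De}, and Simpson proved the analogue for mixed twistor structures \cite[Lemma 1.3]{Si}. Echter \cite{Ec} recently found a common generalisation within André's theory of slopes \cite{An}, which also covers monodromy-weight structures. The purpose of this note is to simplify its proof.

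Let $\A$ be a quasi-abelian category with a $\Lambda$-valued slope function $\mu=\deg/\rk$ (the definitions are in Section~\ref{sec:prelim}). The finite ascending filtrations form a full subcategory $\Wpre$ of the functor category $\Fun$. A filtered object belongs to $\Wuds$ if, for each $\lambda$, its graded piece of index $\lambda$ has no subobject of slope $>\lambda$. It belongs to $\Wudq$ if that piece has no quotient of slope $<\lambda$. Objects with both properties make up the category $\WA$ of mixed structures. The two main theorems of \cite{Ec} are the following.

\begin{thmA}[Echter]
Suppose that $M\in\Wudq$ and $N\in\Wuds$. Every morphism $f\colon M\to N$ in $\Wpre$ has these properties:
\begin{itemize}
\item[(1)] It is strict: $\Coim f\to\Img f$ is invertible in $\Wpre$.
\item[(2)] Its kernel and cokernel in $\Wpre$ agree with those in $\Fun$, and one has $\Ker f\in\Wudq$ and $\Coker f\in\Wuds$.
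\end{itemize}
\end{thmA}

\begin{thmB}[Echter]
Mixed structures form an abelian category, and the inclusion $\WA\hookrightarrow\Fun$ preserves all kernels and cokernels.
\end{thmB}

Here is the idea. The coimage $Q$ of $f$ in $\A$ carries a filtration $F$ pushed forward from $M$ and a filtration $G$ pulled back from $N$. The hypothesis on $M$, the inclusion $F\subset G$ and the hypothesis on $N$ give, in this order, the three inequalities
\begin{equation}\label{eq:idea}\tag{$*$}
\deg Q\;\geq\;\sum_\lambda \lambda\rk(\gr^F_\lambda Q)\;\geq\;\sum_\lambda \lambda\rk(\gr^G_\lambda Q)\;\geq\;\deg Q .
\end{equation}
So equality holds throughout. This says that $F=G$ and that each nonzero $\gr_\lambda Q$ has slope $\lambda$. Both theorems then follow from the slope axiom and the standard diagram lemmas.

There are two arguments in \cite{Ec}. The main one \cite[Proposition 3.1.7]{Ec} removes the lowest break, verifies the hypotheses again for the resulting quotients and proceeds by induction. It uses universal destabilising subobjects, a duality on filtered objects and two notions of compatibility with the filtrations. The other \cite[Remark 3.2.3]{Ec} follows Simpson: it removes the highest break and takes place in the left and right abelian envelopes of $\A$. The count \eqref{eq:idea} treats all breaks at once and needs none of these tools. Nor does it need the vanishing of morphisms between objects of different slopes. The only induction left is a repeated application of the diagram lemmas, in which slopes play no part.

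The ingredients have precedents. Trapping the image of a morphism between opposite degree inequalities is the classical argument for semistable objects of one slope, see \cite{An}. Fontaine \cite{Fo} used it, with the degree $\sum\lambda\rk\gr^\lambda$ of a filtration, for weakly admissible modules. The closest precedent for \eqref{eq:idea} that we know is Pink's theory of Hodge structures over function fields (\cite{Pi}, see \cite[Section 2]{HJ}), in which mixed structures are defined by a semistability condition involving the degree of the weight filtration. Penacchio \cite{Pe} derived Deligne's theorem from semistability of equivariant bundles on $\mathbb{P}^2$. Mochizuki \cite[Lemma 2.19]{Mo} used degrees, one weight at a time, to recognise substructures of a mixed twistor structure. From \cite{Ec} we retain the filtrations $F$ and $G$ (Definition 3.1.2 there) and, in substance, our Lemma~\ref{lem:pure} and the passage from graded pieces to filtration steps (Lemmas 3.1.4 and 3.1.11 there); we prove what we need of these. Our contribution is the observation that \eqref{eq:idea} replaces the rest of the argument.

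\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite[Section 2 and Definition 3.1.5]{Ec}.

\begin{notation}
In an additive category with kernels and cokernels, a morphism $f\colon X\to Y$ factors as $X\to\Coim f\to\Img f\to Y$, with $\Coim f=\Coker(\ker f)$ and $\Img f=\Ker(\operatorname{coker}f)$. It is \emph{strict} if the middle arrow is invertible. A \emph{short exact sequence} is a kernel-cokernel pair. By a \emph{subobject} we mean any monic, and by a \emph{quotient} any epi.

Note that $\Img f$ is the smallest strict subobject of $Y$ through which $f$ factors. An inclusion $A\subset B$ between strict subobjects of $Y$ is itself strict, being the kernel of $B\to Y/A$.
\end{notation}

Throughout, $\A$ is \emph{quasi-abelian}: it is additive, it has kernels and cokernels, pullbacks of strict epis are strict epis, and pushouts of strict monics are strict monics.

\begin{remark}\label{rmk:facts}
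Our proofs quote only the following general facts about $\A$.
\begin{itemize}
\item[(1)] For every $f\colon X\to Y$, the morphism $X\to\Img f$ is epi and $\Coim f\to Y$ is monic \cite[Corollary 1.1.5]{Sc}.
\item[(2)] The short exact sequences make $\A$ an exact category \cite[Proposition 4.4]{Bu}. In particular, a composite of strict monics is a strict monic.
\item[(3)] (Five lemma and $3\times3$ lemma \cite[Corollaries 3.2, 3.6]{Bu}.) Let $(a',a,a'')$ be a morphism of short exact sequences. If $a'$ and $a''$ are strict epis, then so is $a$, and the three kernels form a short exact sequence. If $a'$ and $a''$ are strict monics, then so is $a$, and the three cokernels form a short exact sequence.
\end{itemize}
\end{remark}

\begin{definition}
Fix a totally ordered, uniquely divisible abelian group $\Lambda$. Let $\rk$ and $\deg$ be functions on the isomorphism classes of $\A$, with values in $\mathbb{N}$ and $\Lambda$ respectively. We assume that both are additive on short exact sequences, that only $0$ has rank $0$, and that the \emph{slope} $\mu=\deg/\rk$ satisfies
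\begin{equation}\label{eq:dagger}\tag{$\dagger$}
\mu(X)<\mu(Y)\quad\text{for every epi-monic } X\to Y \text{ which is not invertible.}
\end{equation}
For $\lambda\in\Lambda$, consider the additive function
\[
d_\lambda(X)=\deg X-\lambda\rk X .
\]
For $X\neq0$ it has the sign of $\mu(X)-\lambda$. Write $X\in\A_{\leq\lambda}$ if $d_\lambda\leq0$ on all subobjects of $X$, and $X\in\A_{\geq\lambda}$ if $d_\lambda\geq0$ on all quotients of $X$. Write $X\in\A(\lambda)$ if $X$ is zero or \emph{semistable of slope $\lambda$}, that is, if $X\in\A_{\leq\lambda}$ and $d_\lambda(X)=0$.
\end{definition}

\begin{remark}\label{rmk:slopes}
The class $\A_{\leq\lambda}$ is closed under subobjects, and $\A_{\geq\lambda}$ under quotients. Passing to the opposite category, with degree $-\deg$, exchanges them. We recall two more standard points.
\begin{itemize}
\item[(1)] $\A(\lambda)=\A_{\leq\lambda}\cap\A_{\geq\lambda}$. The inclusion $\supset$ is clear. If $X\in\A(\lambda)$ and $e\colon X\to T$ is epi, then $d_\lambda(\Coim e)=-d_\lambda(\Ker e)\geq0$. Hence $d_\lambda(T)\geq0$, by \eqref{eq:dagger} applied to $\Coim e\to T$.
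\item[(2)] $\A(\lambda)$ is closed under direct sums. Indeed, a subobject $S$ of $X\oplus Y$ is an extension of the subobject $\Coim(S\to Y)$ of $Y$ by the subobject $\Ker(S\to Y)$ of $X$.
\end{itemize}
\end{remark}

\begin{definition}
A \emph{finite ascending filtration} on $M\in\A$ is given by elements $\lambda_1<\dots<\lambda_n$ of $\Lambda$ and a chain of strict subobjects
\[
0=M_0\subset M_1\subset\dots\subset M_n=M .
\]
We identify it with the functor $\Lambda\to\A$ sending $\lambda$ to $M_i$, where $i$ is the number of $j$ with $\lambda_j\leq\lambda$. These functors form the full subcategory $\Wpre\subset\Fun$. The graded piece of index $\lambda_i$ is $\gr_iM=M_i/M_{i-1}$, and the other graded pieces are zero. The full subcategories $\Wuds$, $\Wudq$ and $\WA$ are defined by requiring, for all $i$, that $\gr_iM$ lie in $\A_{\leq\lambda_i}$, $\A_{\geq\lambda_i}$ and $\A(\lambda_i)$ respectively.
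\end{definition}

Repetitions in the chain are allowed, so any two filtered objects $M$ and $N$ can be written with the same $\lambda_1<\dots<\lambda_n$. A morphism between them is then a morphism in $\A$ carrying each $M_i$ into $N_i$. Kernels and cokernels in $\Fun$ are formed pointwise.

\section{Strictness and exactness}

\subsection{The degree count}

The first lemma concerns a single slope.

\begin{sublemma}\label{lem:pure}
Let $X\in\A$ satisfy $d_\lambda(X)=0$.
\begin{itemize}
\item[(1)] Every monic $u\colon X\to Y$ with $Y\in\A_{\leq\lambda}$ is strict, and $\Coker u\in\A_{\leq\lambda}$.
\item[(2)] Every epi $p\colon Y\to X$ with $Y\in\A_{\geq\lambda}$ is strict, and $\Ker p\in\A_{\geq\lambda}$.
\end{itemize}
\end{sublemma}

\begin{proof}
The statements are dual, so we prove (1). We may assume $X\neq0$. As $\mu(\Img u)\leq\lambda=\mu(X)$, the epi-monic $X\to\Img u$ is invertible by \eqref{eq:dagger}. Thus $u$ is strict. A subobject $S$ of $\Coker u$ pulls back to a subobject $S'$ of $Y$, and $0\to X\to S'\to S\to0$ is short exact. Hence $d_\lambda(S)=d_\lambda(S')\leq0$.
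\end{proof}

The second lemma is the count \eqref{eq:idea}.

\begin{sublemma}\label{lem:count}
Let $\lambda_1<\dots<\lambda_n$, and let $(F_i)_{0\leq i\leq n}$ and $(G_i)_{0\leq i\leq n}$ be chains of strict subobjects of $Q\in\A$, both ascending from $0$ to $Q$. Suppose that
\[
F_i\subset G_i\qquad\text{and}\qquad d_{\lambda_i}(F_i/F_{i-1})\;\geq\;0\;\geq\;d_{\lambda_i}(G_i/G_{i-1})\qquad(1\leq i\leq n).
\]
Then $F_i=G_i$ and $d_{\lambda_i}(F_i/F_{i-1})=0$ for all $i$.
\end{sublemma}

\begin{proof}
By additivity and summation by parts,
\[
\sum_{i=1}^n d_{\lambda_i}(F_i/F_{i-1})=d_{\lambda_n}(Q)+\sum_{i=1}^{n-1}(\lambda_{i+1}-\lambda_i)\rk F_i .
\]
Subtracting the same formula for $G$ gives
\[
\sum_{i=1}^n d_{\lambda_i}(F_i/F_{i-1})+\sum_{i=1}^{n-1}(\lambda_{i+1}-\lambda_i)\rk(G_i/F_i)=\sum_{i=1}^n d_{\lambda_i}(G_i/G_{i-1}).
\]
Every term on the left is $\geq0$ and every term on the right is $\leq0$, so all terms vanish. In particular $G_i/F_i=0$, and the strict monic $F_i\to G_i$ is invertible.
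\end{proof}

\begin{subproposition}\label{prop:main}
Let $f\colon M\to N$ be a morphism with $M\in\Wudq$ and $N\in\Wuds$. There are short exact sequences
\[
0\to K\to M\xrightarrow{\;p\;}Q\to0,\qquad 0\to Q\xrightarrow{\;u\;}N\to C\to0
\]
in $\Fun$ with $f=up$, $K\in\Wudq$, $Q\in\WA$ and $C\in\Wuds$. They induce short exact sequences on all graded pieces.
\end{subproposition}

\begin{proof}
Write $M$ and $N$ with the same $\lambda_1<\dots<\lambda_n$. Let $Q$ be the coimage of $f$ in $\A$, so that $f=up$ with $p\colon M\to Q$ epi and $u\colon Q\to N$ monic. Put
\[
F_i=\Img(M_i\to Q),\qquad G_i=\Ker(Q\to N/N_i).
\]
These are chains of strict subobjects ascending from $0$ to $Q$, and $F_i\subset G_i$ because $f$ carries $M_i$ into $N_i$.

By Remark~\ref{rmk:facts}(1), $M_i\to F_i$ is epi, so $F_i/F_{i-1}$ is a quotient of $\gr_iM$ and lies in $\A_{\geq\lambda_i}$. The kernel of $G_i\to\gr_iN$ is $G_{i-1}$, so by the same remark $G_i/G_{i-1}$ is a subobject of $\gr_iN$ and lies in $\A_{\leq\lambda_i}$. Lemma~\ref{lem:count} now shows that $F_i=G_i$, and that the filtration $Q_i=F_i=G_i$ makes $Q$ an object of $\WA$.

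Next, apply Lemma~\ref{lem:pure} with $X=\gr_iQ$. It shows that $\gr_ip$ is a strict epi with kernel in $\A_{\geq\lambda_i}$, and that $\gr_iu$ is a strict monic with cokernel in $\A_{\leq\lambda_i}$.

Finally, let $K_i$ be the kernel of $p_i\colon M_i\to Q_i$ and $C_i$ the cokernel of $u_i\colon Q_i\to N_i$. Starting from $p_0=u_0=\mathrm{id}_0$, apply Remark~\ref{rmk:facts}(3) to $(p_{i-1},p_i,\gr_ip)$ and $(u_{i-1},u_i,\gr_iu)$ for $i=1,\dots,n$ in turn. We find that $p_i$ is a strict epi, that $u_i$ is a strict monic, and that
\[
0\to K_{i-1}\to K_i\to\Ker(\gr_ip)\to0,\qquad 0\to C_{i-1}\to C_i\to\Coker(\gr_iu)\to0
\]
are short exact. Hence the chains $(K_i)$ and $(C_i)$ define objects $K\in\Wudq$ and $C\in\Wuds$ with the required properties.
\end{proof}

\subsection{The two theorems}

We keep the notation of Proposition~\ref{prop:main}.

\begin{proof}[Proof of Theorem A]
In $\Fun$, the two exact sequences exhibit $K$ as the kernel of $f$, $C$ as its cokernel, and $Q$ as both its coimage and its image, the canonical morphism being $\mathrm{id}_Q$. These objects lie in the full subcategory $\Wpre$, so they have the same universal properties there.
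\end{proof}

\begin{proof}[Proof of Theorem B]
By Remark~\ref{rmk:slopes}, the category $\WA$ is additive and equals $\Wuds\cap\Wudq$. Let $f\colon M\to N$ be a morphism in it. Then $\gr_iK$ is a subobject of $\gr_iM\in\A_{\leq\lambda_i}$, and $\gr_iC$ is a quotient of $\gr_iN\in\A_{\geq\lambda_i}$. So $K$ and $C$ lie in $\WA$, as does $Q$. As in the previous proof, $K$ and $C$ are the kernel and cokernel of $f$ both in $\Fun$ and in $\WA$, and $f$ is strict in $\WA$.
\end{proof}

\section{Examples}

Two examples, which the proofs do not use, explain the form of the argument.

\begin{example}
The usual semistability argument compares $\Coim f$ with $\Img f$. For a count like \eqref{eq:idea}, one would then want epi-monics to preserve the rank, which the axioms do not guarantee. Take for $\A$ the category of pairs $V'\subset V$ of finite-dimensional vector spaces over a field $k$, with $\Lambda=\mathbb{Q}$, $\rk=\dim V'+\dim V$ and $\deg=\dim V'$. An epi-monic is bijective on $V$, and it increases $\dim V'$ unless it is invertible. So \eqref{eq:dagger} holds. Yet the epi-monic $(0\subset k)\to(k\subset k)$ raises the rank. Placing both filtrations on the single object $Q$ avoids the issue, since ranks are then compared only along strict monics.
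\end{example}

\begin{example}
Exactness in $\Fun$, as obtained in Proposition~\ref{prop:main}, is stronger than exactness in $\Wpre$. Let $\A$ be the category of vector bundles on $\mathbb{P}^1_{\mathbb{C}}$ with the usual slope, and let $x,y$ be homogeneous coordinates. Take $\lambda_1=0$, $\lambda_2=1$ and
\[
M=(0\subset\mathcal{O}(1)),\qquad N=(\mathcal{O}(-1)\subset\mathcal{O}(1)\oplus\mathcal{O}),\qquad P=(\mathcal{O}\subset\mathcal{O}),
\]
where $\mathcal{O}(-1)$ is embedded as a subbundle by $(x^2,y)$. Consider the inclusion $M\to N$ and the projection $N\to P$. Since $y\colon\mathcal{O}(-1)\to\mathcal{O}$ is monic, $M$ is the kernel of $N\to P$. A filtered morphism $N\to Z$ vanishing on $M$ comes from a unique $h\colon\mathcal{O}\to Z$, and $hy$ lands in $Z_1$. Since $y$ is epi in $\A$, so does $h$. Thus $P$ is the cokernel of $M\to N$ in $\Wpre$.

The sequence $0\to M\to N\to P\to0$ is therefore short exact in $\Wpre$, although it is not pointwise short exact. Moreover $M,P\in\WA$, while $N\notin\WA$ because its graded piece of index $0$ has slope $-1$. So $\WA$ need not be closed under extensions in $\Wpre$, which settles the question left open in \cite[Remark 3.2.2(2)]{Ec}.
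\end{example}

\end{document}
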